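\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\I}{\mathbf{I}}
\newcommand{\Norm}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A positive proportion of small suborbits]{Finite transitive groups with a positive proportion of small suborbits and an application to the distribution of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite transitive group in which a proportion at least $\varepsilon$ of the points lie in suborbits of cardinality at most $k$. We prove that a point stabilizer $G_\alpha$ normalizes a subgroup $N$ with
$$|N:N\cap G_\alpha|\,|G_\alpha:N\cap G_\alpha|\le k$$
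and with at most $(k/\varepsilon)^{27\log_2k}$ conjugates. Outside a proportion $\varepsilon$ of the points, the small subdegrees are given by an explicit formula in terms of $N$. The bound on the number of conjugates is optimal up to the constant $27$.

We deduce that the possible proportions have a gap below every positive number. For $k=2$ they accumulate exactly at $0,1/2,1/3,\ldots$. We also prove the analogues, for the ratio of the rank to the degree of a transitive group, of Joseph's three conjectures on commuting probabilities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group acting transitively on a set $\Omega$ of cardinality $n$, and let $\alpha\in\Omega$. The orbits of $G_\alpha$ are the \textbf{\textit{suborbits}} of $G$, their cardinalities are the \textbf{\textit{subdegrees}}, and their number is the \textbf{\textit{rank}}. This paper is about the ratios
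$$\I_k(G):=\frac{|\{\beta\in\Omega\mid |\beta^{G_\alpha}|\le k\}|}{n}\qquad\text{and}\qquad\rho(G):=\frac{\mathrm{rank}(G)}{n}.$$

Spiga~\cite{Spiga} proved that $\I_2(G)$ never lies strictly between $5/6$ and $1$. He asked for the groups with $\I_2(G)>1/2$, and he conjectured a form for the values above $1/2$ which would make $1/2$ their only accumulation point. Gaps of this kind matter in enumeration, because $G$ preserves exactly $2^{\rho(G)n}$ binary relations on $\Omega$. Spiga's gap, and the gap between $3/4$ and $1$ for $\rho(G)$, are ingredients in the proofs of the conjectures of Babai and Godsil~\cite{MS,XZ}. The latter gap also enters the recent proof of the McKay--Praeger conjecture~\cite{SX}.

These results concern the first gap below $1$. Here we treat every $k$ and every positive proportion. We show that there is only one source of many small suborbits, namely the following. Let $N$ be a subgroup of $G$ normalized by $G_\alpha$, and define its \textbf{\textit{weight}} to be
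$$p(N):=|N:N\cap G_\alpha|\,|G_\alpha:N\cap G_\alpha|.$$
It is easy to see (Lemma~\ref{lem:bounds}) that
\begin{equation}\label{eq:formula}
|\beta^{G_\alpha}|\le p(N)\,|N:N\cap N^g|\qquad\text{whenever }\beta=\alpha^g.
\end{equation}
Thus, if $N$ has weight at most $k$ and has $m$ conjugates, then $\I_k(G)\ge1/m$. Our main result is a converse with no loss in the weight. All logarithms are to base $2$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite transitive group on $\Omega$, let $\alpha\in\Omega$, let $k\ge2$ be an integer and let $0<\eps\le\I_k(G)$. Then there is a subgroup $N$ of $G$, normalized by $G_\alpha$, such that
\begin{enumerate}[(a)]
\item $p(N)\le k$;
\item $N$ has at most $(k^{27}/\eps^4)^{\log k}$ conjugates in $G$;
\item among the points $\beta$ lying in suborbits of cardinality at most $k$, fewer than $\eps|\Omega|$ give a strict inequality in~\eqref{eq:formula}.
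\end{enumerate}
\end{theorem}

In particular, the orbit of $\alpha$ under $\Norm_G(N)$ is a block of imprimitivity with at most $(k/\eps)^{27\log k}$ translates, and \emph{every} point of this block lies in a suborbit of cardinality at most $k$. For $k=2$, the group induced on the block belongs to one of the three families of Bergman and Lenstra~\cite{BL} recalled in~\cite{Spiga}. So every group with $\I_2(G)\ge\eps$ has a system of at most $2^{27}\eps^{-4}$ blocks, on each of which it induces one of these groups.

For fixed $k$, the bound in~(b) is polynomial in $1/\eps$. The factor $\log k$ in the exponent cannot be avoided.

\begin{theorem}\label{thm:sharp}
Let $\ell$ be a prime, let $k:=\ell2^{\ell-1}$, let $q\ge k$ be a prime and let $\eps:=1/q$. There is a finite transitive group $G$ with $\I_k(G)\ge\eps$ such that every block containing $\alpha$, all of whose points lie in suborbits of cardinality at most $k$, has at least $\eps^{-(\ell-1)}\ge(k/\eps)^{(\log k)/4}$ translates.
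\end{theorem}

We record three consequences of Theorem~\ref{thm:main}. The first describes the transitive groups of large rank. In the opposite direction, a subgroup of weight $p$ with $m$ conjugates forces $\rho(G)\ge1/(pm)$.

\begin{corollary}\label{cor}
Let $k\ge2$ be an integer.
\begin{enumerate}[(a)]
\item If $G$ is transitive and $\rho(G)\ge1/K$, then $G_\alpha$ normalizes a subgroup of weight at most $2K$ having at most $(2K)^{31\log(2K)}$ conjugates.
\item If $G$ is a primitive permutation group of degree $n$ and $|G_\alpha|>k$, then $\I_k(G)\le k^7n^{-1/(4\log k)}$.
\item If at least $\eps|R|$ elements of a finite group $R$ have at most $k$ conjugates, where $\eps>0$, then $R$ has normal subgroups $A$ and $T$ with $|R:A|\,|[A,T]|\le k$ and $|R:T|\le(k/\eps)^{27\log k}$.
\end{enumerate}
\end{corollary}

We now turn to the values of the two ratios. Let $\mathcal{I}_k$ and $\mathcal{R}$ be the sets of all values of $\I_k(G)$ and of $\rho(G)$, as $G$ runs through the finite transitive groups. The fixed points of $G_\alpha$ form a block, and so $\mathcal{I}_1=\{1,1/2,1/3,\ldots\}$.

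\begin{theorem}\label{thm:values}
Let $k\ge2$ be an integer.
\begin{enumerate}[(a)]
\item For every real $x>0$ there is $\gamma>0$ such that $\mathcal{I}_k$ has no element in $(x-\gamma,x)$. If $x\le1$ is rational with denominator $q$, then one can take $\gamma=(2q)^{-C}$, where $C$ depends only on $k$.
\item Every positive accumulation point of $\mathcal{I}_k$ lies in $\mathcal{I}_{k'}$ for some $k'\le k/2$.
\item The set $\mathcal{I}_2\cup\{0\}$ is closed, and its accumulation points are exactly $0,1/2,1/3,1/4,\ldots$.
\end{enumerate}
\end{theorem}

Spiga's gap is the explicit form of the case $x=1$, $k=2$ of~(a). Part~(c) gives the discreteness predicted by his conjecture, on the whole interval $(0,1]$. We do not determine the individual values.

\begin{theorem}\label{thm:rank}
The set $\mathcal{R}\cup\{0\}$ is closed, and the set of its accumulation points is
$$\{0\}\cup\{x/q\mid x\in\mathcal{R},\ q\in\mathbb{N},\ q\ge2\}.$$
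In particular, all accumulation points are rational. Moreover, $\mathcal{R}$ is well ordered by $>$, with order type $\omega^\omega$.
\end{theorem}

Theorem~\ref{thm:rank} has a well-known counterpart for abstract groups. When $R\times R$ acts on a group $R$ by left and right multiplication, the suborbits are the conjugacy classes and $\rho$ is the commuting probability of $R$. Joseph~\cite{Joseph} conjectured that the commuting probabilities have rational accumulation points, are well ordered by $>$, and form a closed set together with $0$. Eberhard~\cite{Eberhard} proved the first two statements and Browning~\cite{Browning} proved the third. Theorem~\ref{thm:rank} contains Eberhard's theorem. Both of these papers start from P.~M.~Neumann's structure theorem for groups of large commuting probability~\cite{Neumann}, which follows from Corollary~\ref{cor}(c). For arbitrary transitive groups, this role is played by Theorem~\ref{thm:main}.

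The closest earlier structure theorem is that of Schlichting~\cite{Schlichting} and of Bergman and Lenstra~\cite{BL}: if $\I_k(G)=1$, then $G$ has a normal subgroup whose weight is bounded in terms of $k$. When $\I_k(G)\ge\eps$, the small suborbits generate a block on which the subdegrees are at most $k^{O(1/\eps)}$, and their theorem can be applied to this block. This gives a weight depending on $\eps$, and no formula for the subdegrees. Theorem~\ref{thm:main} also resembles the regularity lemmas for stable subsets of finite groups~\cite{Conant,CPT}, which we do not use.

Our proofs are elementary and do not depend on the classification of the finite simple groups. Three ideas are adapted from elsewhere. Counting the points that distinguish two given points goes back to Babai~\cite{Babai}. The subgroup generated by popular elements is modelled on Neumann's argument~\cite{Neumann}. Lemma~\ref{lem:random} is a simple relative of the theorem of Alon and Roichman~\cite{AR}.

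The examples for Theorem~\ref{thm:sharp} depend on asking for weight at most $k$ exactly. We expect polynomial bounds once this is relaxed, but we have not been able to prove them.

\begin{conjecture}
{\rm There is a constant $C$ such that, if $\rho(G)\ge1/K$, then $G_\alpha$ normalizes a subgroup of weight at most $K^C$ having at most $K^C$ conjugates.}
\end{conjecture}

\subsection{Notation}\label{sec:notation}
All groups are finite. Actions are on the right and need not be faithful. Throughout, $G$ is transitive on $\Omega$ and $n:=|\Omega|$. For $\beta,\gamma\in\Omega$, we let
$$d(\beta,\gamma):=|\gamma^{G_\beta}|=|G_\beta:G_\beta\cap G_\gamma|.$$
This function is $G$-invariant and symmetric, and $d(\alpha,\gamma)\le d(\alpha,\beta)d(\beta,\gamma)$. We use the following two facts without comment.
\begin{itemize}
\item In a $G$-invariant relation consisting of $s$ ordered pairs, each point occurs $s/n$ times in each coordinate.
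\item If $Y\le X$ with $|X:Y|\le s$, and $X$ is generated by $Y$ and a set $S$, then $X$ is generated by $Y$ and at most $\log s$ elements of $S$. In particular, at most $s^{\log s}$ subgroups lie between $Y$ and $X$.
\end{itemize}

When $N$ is normalized by $G_\alpha$ and $\beta=\alpha^g$, we put $N(\beta):=N^g$; this does not depend on the choice of $g$. We also put
$$c(\beta,\gamma):=|N(\beta):N(\beta)\cap N(\gamma)|.$$
The fibres of the map $\beta\mapsto N(\beta)$ form a system of imprimitivity. We call them the \textbf{\textit{$N$-blocks}}. Their number is the number of conjugates of $N$.

\section{Lemmata}\label{sec:lemmata}

In the first two lemmas, $N$ is normalized by $G_\alpha$, and
$$a:=|N:N\cap G_\alpha|,\qquad h:=|G_\alpha:N\cap G_\alpha|,\qquad p:=ah=p(N).$$
Note that $|G_\alpha|=h|N|/a$, and that $|\beta^{N(\beta)}|=a$ for every $\beta\in\Omega$.

\begin{lemma}\label{lem:bounds}
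For all $\beta,\gamma\in\Omega$, we have $c(\beta,\gamma)/p\le d(\beta,\gamma)\le p\,c(\beta,\gamma)$. Equality holds on the right if $L:=N(\beta)\cap N(\gamma)$ contains $G_\beta\cap G_\gamma$ and is transitive on $\beta^{N(\beta)}\times\gamma^{N(\gamma)}$.
\end{lemma}
\begin{proof}
The group $L$ acts on $\beta^{N(\beta)}\times\gamma^{N(\gamma)}$, which has $a^2$ elements. So $|G_\beta\cap G_\gamma|\ge|L|/a^2$, with equality under the stated conditions. Also, $L\cap G_\beta\cap G_\gamma$ has index at most $h^2$ in $G_\beta\cap G_\gamma$, and so $|G_\beta\cap G_\gamma|\le h^2|L|$. Now divide $|G_\beta|=h|N|/a$ by these bounds.
\end{proof}

Let $\Delta$ be the $N$-block containing $\alpha$. On $\Delta\times\Delta$ we have $d\le p$. Define the \textbf{\textit{defect}} of $N$ to be the proportion of pairs in $\Delta\times\Delta$ with $d<p$. As $\Norm_G(N)$ is transitive on $\Delta$, this is also the proportion of $\beta\in\Delta$ with $d(\alpha,\beta)<p$. The next lemma, which is needed only in Section~\ref{sec:values}, shows that the defect controls~\eqref{eq:formula} on the other blocks as well.

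\begin{lemma}\label{lem:defect}
Let $\eta$ be the defect of $N$ and let $c_0\ge1$. At most $4pc_0\sqrt\eta\,n$ points $\beta$ satisfy both $c(\alpha,\beta)\le c_0$ and $d(\alpha,\beta)<p\,c(\alpha,\beta)$.
\end{lemma}
\begin{proof}
For $\beta\in\Delta$, let $K_\beta:=NG_\beta$; this subgroup fixes $\beta^N$ setwise. Call $(\beta,\gamma)\in\Delta\times\Delta$ \emph{generic} if $d(\beta,\gamma)=p$, that is, if $|G_\beta\cap G_\gamma|=|N|/a^2$. For a generic pair, $N$ must be transitive on $\beta^N\times\gamma^N$. The group $K_\beta\cap K_\gamma$ acts on this product with point stabilizer $G_\beta\cap G_\gamma$. Thus it has order at most $|N|$, and so $K_\beta\cap K_\gamma=N$.

A subset of $\Delta$ containing no generic pair has at most $\sqrt\eta|\Delta|$ points. This has two consequences.
\begin{enumerate}[(i)]
\item An element $x\in G\setminus N$ lies in $K_\beta$ for at most $\sqrt\eta|\Delta|$ points $\beta\in\Delta$.
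\item A subgroup $X$ of index at most $s$ in $N$ is intransitive on $\beta^N$ for at most $s\sqrt\eta|\Delta|$ points $\beta\in\Delta$.
\end{enumerate}
The first is immediate. For the second, let $\pi_\beta$ be the permutation character of $N$ on $\beta^N$. If $X$ is intransitive on $\beta^N$, then $\pi_\beta$ contains one of the at most $s$ non-principal irreducible constituents of $1_X^N$. If $\pi_\beta$ and $\pi_\gamma$ share a non-principal constituent, then $N$ is intransitive on $\beta^N\times\gamma^N$, and $(\beta,\gamma)$ is not generic. This proves~(ii). By conjugation, (i) and~(ii) hold for every $N$-block.

Let $\Delta'$ be the $N$-block corresponding to a conjugate $N'$. Put $L:=N\cap N'$ and $c:=|N:L|=|N':L|$. We count the pairs $(\beta,\gamma)\in\Delta\times\Delta'$ for which the conditions in Lemma~\ref{lem:bounds} fail.

Fix $\gamma$. We have $|G_\gamma:G_\gamma\cap N|\le hc$. If $G_\beta\cap G_\gamma\nleq N$, then $K_\beta$ contains a non-trivial coset of $G_\gamma\cap N$ in $G_\gamma$. By~(i), this happens for a proportion at most $hc\sqrt\eta$ of the points $\beta$. By symmetry, $G_\beta\cap G_\gamma\nleq N'$ for a proportion at most $hc\sqrt\eta$ of the pairs.

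Next, $|N:L\cap G_\gamma|\le ac$. By~(ii), the group $L\cap G_\gamma$ is transitive on $\beta^N$ outside a proportion $ac\sqrt\eta$ of the pairs. Similarly, $L$ is transitive on $\gamma^{N'}$ outside a proportion $c\sqrt\eta$. When both hold, $L$ is transitive on $\beta^N\times\gamma^{N'}$.

Hence $d(\beta,\gamma)=pc$ outside a proportion $4pc\sqrt\eta$ of $\Delta\times\Delta'$. The same applies to any two $N$-blocks. The lemma follows by summing over the pairs of blocks with $c\le c_0$.
\end{proof}

\begin{lemma}\label{lem:random}
Let a group $Y$ act on a finite set $\Sigma$. For $A\le Y$, let $e(A)$ be the number of $A$-orbits on $\Sigma$ minus the number of $Y$-orbits on $\Sigma$. If $y_1,\ldots,y_t$ are independent uniform elements of $Y$, then the expectation of $e(\langle y_1,\ldots,y_t\rangle)$ is at most $2^{-t}|\Sigma|$.
\end{lemma}
\begin{proof}
Let $V_A$ be the space of real functions on $\Sigma$ that are constant on each $A$-orbit and have sum zero on each $Y$-orbit. Then $\dim V_A=e(A)$, and $V_{\langle A,y\rangle}$ consists of the vectors of $V_A$ fixed by $y$. For an orthonormal basis $(f_i)$ of $V_A$, put $\tau(y):=\sum_i\langle f_i^y,f_i\rangle$. This is a trace, so it does not depend on the basis. Its mean over $y\in Y$ is zero, because $\sum_{y\in Y}f_i^y=0$.

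Choosing a basis that extends one of $V_{\langle A,y\rangle}$, we get
$$\tau(y)\ge e(\langle A,y\rangle)-\bigl(e(A)-e(\langle A,y\rangle)\bigr).$$
So the mean of $e(\langle A,y\rangle)$ is at most $e(A)/2$. The lemma follows by induction on $t$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp} and of Corollary~\ref{cor}}\label{sec:main}

Let $G$, $k$ and $\eps$ be as in Theorem~\ref{thm:main}, and put
$$r:=\log k\ge1,\qquad\delta:=\frac{\eps}{4k}.$$
We say that $\beta$ is \emph{near} $\gamma$ if $d(\beta,\gamma)\le k$. Every point is near at least $\eps n$ points.

We first group together the points that the small suborbits can hardly tell apart. We then construct $N$ and prove~(a) and~(c). Finally, we count the conjugates of $N$ by showing that each of them can be recovered from a short random sample of group elements.

We say that $\gamma$ \emph{separates} $\beta$ and $\beta'$ if $\beta'\notin\beta^{G_\gamma}$ and $\gamma$ is near at least one of $\beta$, $\beta'$. Not being separated by $\gamma$ is an equivalence relation. Its classes are the $G_\gamma$-orbits of cardinality at most $k$, and the union of the remaining orbits.

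Join two points if they are separated by at most $\delta n$ points. This defines a $G$-invariant graph. Let $B(\beta)$ be the connected component containing $\beta$, and let $J_\beta$ be its setwise stabilizer. The components form a system of imprimitivity. Let $b:=|B(\beta)|=|J_\beta:G_\beta|$.

\begin{lemma}\label{lem:twins}
We have $b\le k$. For each $\beta$, fewer than $\eps n/4$ points separate some two points of $B(\beta)$.
\end{lemma}
\begin{proof}
Let $D$ be a connected set of vertices. A point separating two elements of $D$ separates the ends of some edge in a spanning tree of $D$. So there are at most $(|D|-1)\delta n$ such points.

Suppose that $|D|=k+1$, and let $\beta\in D$. Since $k\delta n<\eps n$, some $\gamma$ near $\beta$ separates no two elements of $D$. Then $D\subseteq\beta^{G_\gamma}$, which is impossible. Therefore $b\le k$, and $(b-1)\delta n<\eps n/4$.
\end{proof}

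Call a near pair $(\beta,\gamma)$ \emph{good} if $\gamma$ separates no two points of $B(\beta)$ and $\beta$ separates no two points of $B(\gamma)$. By Lemma~\ref{lem:twins},
\begin{equation}\label{eq:bad}
\text{fewer than $\eps n^2/2$ near pairs are not good.}
\end{equation}
Let $(\beta,\gamma)$ be good. Since $B(\gamma)\subseteq\gamma^{G_\beta}$, the orbit $\gamma^{G_\beta}$ is a union of components, and so $d(\beta,\gamma)=b\,|G_\beta:G_\beta\cap J_\gamma|$. Since $B(\beta)\subseteq\beta^{G_\gamma}$, the group $J_\beta\cap G_\gamma$ is transitive on $B(\beta)$, and so $J_\beta=G_\beta(J_\beta\cap J_\gamma)$. Therefore
\begin{equation}\label{eq:good}
d(\beta,\gamma)=b\,|J_\beta:J_\beta\cap J_\gamma|\qquad\text{for every good pair }(\beta,\gamma).
\end{equation}

Call $x\in J_\beta$ \emph{popular at $\beta$} if $x\in J_\gamma$ for at least $\delta n/2$ points $\gamma$ near $\beta$. Let $N(\beta)$ be the subgroup of $J_\beta$ generated by these elements. Clearly $N(\beta^g)=N(\beta)^g$. So $N:=N(\alpha)$ is normalized by $G_\alpha$, and the notation agrees with Section~\ref{sec:notation}.

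\begin{lemma}\label{lem:popular}
At most $\eps n^2/4$ good pairs $(\beta,\gamma)$ satisfy $J_\beta\cap J_\gamma\nleq N(\beta)$.
\end{lemma}
\begin{proof}
Fix $\beta$, and suppose that there are $s$ such points $\gamma$. For each of them, at least half of the elements of $J_\beta\cap J_\gamma$ lie outside $N(\beta)$ and are therefore not popular at $\beta$. By~\eqref{eq:good}, these are at least $|J_\beta|/(2k)$ elements. An element of $J_\beta$ that is not popular arises in this way from fewer than $\delta n/2$ points $\gamma$. Hence $s|J_\beta|/(2k)\le|J_\beta|\delta n/2$, that is, $s\le\eps n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$, parts (a) and (c)]
Goodness is symmetric. By~\eqref{eq:bad} and Lemma~\ref{lem:popular}, all but fewer than $\eps n^2$ of the near pairs $(\beta,\gamma)$ are good and satisfy $J_\beta\cap J_\gamma=N(\beta)\cap N(\gamma)$. For such a pair,~\eqref{eq:good} gives
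$$d(\beta,\gamma)=b\,|J_\beta:N(\beta)|\,c(\beta,\gamma).$$
As $N$ and $G_\alpha$ are both contained in $J_\alpha$, we have $|N:N\cap G_\alpha|\le b$ and $|G_\alpha:N\cap G_\alpha|\le|J_\alpha:N|$. So $d(\beta,\gamma)\ge p(N)c(\beta,\gamma)$, and equality holds by Lemma~\ref{lem:bounds}. This proves~(c). There are at least $\eps n^2$ near pairs, so at least one pair is of this kind. For it, $p(N)\le d(\beta,\gamma)\le k$, which is~(a).
\end{proof}

For the proof of~(b), fix $\omega\in\Omega$ and put
$$\Sigma:=\{\gamma\in\Omega\mid d(\omega,\gamma)\le k^2\}.$$
This set is $G_\omega$-invariant. If $\beta$ is near $\omega$, then every point near $\beta$ lies in $\Sigma$.

\begin{lemma}\label{lem:list}
There is a family $\mathcal{L}$ of at most $2(16k^4/\eps)^r$ subgroups of $G_\omega$ with the following property. For every $\beta$ near $\omega$, some $Y\in\mathcal{L}$ satisfies
$$G_\beta\cap G_\omega\le Y\le J_\beta\cap G_\omega.$$
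\end{lemma}
\begin{proof}
Let $t:=\lceil\log(2k^2/\delta)\rceil$, so that $2k^2/\delta\le2^t\le16k^3/\eps$. Choose $y_1,\ldots,y_t\in G_\omega$ independently and uniformly, and put $A:=\langle y_1,\ldots,y_t\rangle$. Let $\Phi$ be the subgroup generated by the elements $x\in G_\omega$ such that
\begin{equation}\label{eq:phi}
\gamma^x\in\gamma^A\quad\text{for all but at most $\delta n$ points }\gamma\in\Sigma.
\end{equation}
Let $\mathcal{L}$ consist of the subgroups that occur as $\Phi$ with probability at least $k^{-t-r}/2$. Then
$$|\mathcal{L}|\le2k^{t+r}=2(2^tk)^r\le2(16k^4/\eps)^r.$$

Let $\beta$ be near $\omega$ and put $Y_0:=G_\beta\cap G_\omega$. With probability at least $k^{-t}$, all the $y_i$ lie in $Y_0$. We condition on this event. The $y_i$ are then independent and uniform in $Y_0$.

We claim that $\Phi\le J_\beta$. Let $x\in G_\omega$ satisfy~\eqref{eq:phi}, and put $\beta':=\beta^{x^{-1}}$. Both $\beta$ and $\beta'$ are near $\omega$, so every point separating them lies in $\Sigma$. Suppose that $\gamma^x=\gamma^y$ with $y\in A$. As $A\le G_\beta$, the element $yx^{-1}$ fixes $\gamma$ and maps $\beta$ to $\beta'$. So $\gamma$ does not separate $\beta$ and $\beta'$. Hence at most $\delta n$ points separate them, and $\beta'\in B(\beta)$. This gives $x\in J_\beta$, as claimed.

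By Lemma~\ref{lem:random} and Markov's inequality, with conditional probability at least $1/2$, at most $2^{1-t}n\le\delta n/k^2$ of the $Y_0$-orbits on $\Sigma$ fail to be $A$-orbits. Each $Y_0$-orbit on $\Sigma$ has at most $k^2$ points. So in this case every $x\in Y_0$ satisfies~\eqref{eq:phi}, and $Y_0\le\Phi$.

We have shown that $Y_0\le\Phi\le J_\beta\cap G_\omega$ with probability at least $k^{-t}/2$. Since $|J_\beta\cap G_\omega:Y_0|\le b\le k$, there are at most $k^r$ subgroups in this interval. One of them therefore belongs to $\mathcal{L}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$, part (b)]
Let $\Theta$ be the set of points $\beta$ such that $(\beta,\omega)$ is good and $J_\beta\cap J_\omega\le N(\beta)$. By~\eqref{eq:bad} and Lemma~\ref{lem:popular}, $|\Theta|\ge\eps n/4$. We bound the number of distinct subgroups $N(\beta)$ with $\beta\in\Theta$.

Let $\beta\in\Theta$ and let $Y\in\mathcal{L}$ be given by Lemma~\ref{lem:list}. Then $Y\le N(\beta)$ and
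$$|G_\omega:Y|\le k,\qquad|N(\beta):Y|\le|J_\beta:G_\beta\cap G_\omega|\le k^2.$$
So $N(\beta)$ is generated by $Y$ and at most $2r$ elements $x$ that are popular at $\beta$. Only the cosets $Yx$ matter here.

Call a right coset of $Y$ in $G$ \emph{heavy} if it meets $J_\gamma$ for at least $\delta n/2$ points $\gamma\in\Sigma$. This notion does not depend on $\beta$. The coset $Y$ is heavy, and so is $Yx$ for every $x$ popular at $\beta$. For $\gamma\in\Sigma$, the number of right cosets of $Y$ meeting $J_\gamma$ is
$$|J_\gamma:J_\gamma\cap Y|\le|J_\gamma:G_\gamma|\,|G_\gamma:G_\gamma\cap G_\omega|\,|G_\gamma\cap G_\omega:G_\gamma\cap Y|\le k\cdot k^2\cdot k.$$
By double counting, there are at most $2k^4/\delta=8k^5/\eps$ heavy cosets. Hence the number of distinct subgroups $N(\beta)$ with $\beta\in\Theta$ is at most
$$2\left(\frac{16k^4}{\eps}\right)^r\left(\frac{8k^5}{\eps}\right)^{2r}=2\left(\frac{2^{10}k^{14}}{\eps^3}\right)^r.$$

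Let $m$ be the number of conjugates of $N$. Each $N$-block has $n/m$ points, so $\Theta$ meets at least $\eps m/4$ of the $N$-blocks. Using $k\ge2$ and $r\ge1$, we conclude that
\[m\le\frac8\eps\left(\frac{2^{10}k^{14}}{\eps^3}\right)^r\le\left(\frac{k^{27}}{\eps^4}\right)^r.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:sharp}$]
Let $A:=\mathbb{F}_q^\ell$, and let $\sigma$ permute the coordinates cyclically. The group $A\rtimes\langle\sigma\rangle$ acts on the pairs $(i,z)\in\{1,\ldots,\ell\}\times\mathbb{F}_q$: an element $a\in A$ adds $a_i$ to $z$, and $\sigma$ shifts $i$. Let $V$ be the permutation module over $\mathbb{F}_2$, with basis $e_{i,z}$. Put
$$G:=V\rtimes(A\rtimes\langle\sigma\rangle),\qquad H:=\langle e_{1,0},\ldots,e_{\ell,0}\rangle\rtimes\langle\sigma\rangle.$$
Then $|H|=2k$. Let $G$ act on the right cosets of $H$, and let $\alpha$ be the coset $H$.

Every point is $Hg$ for some $g\in VA$. The image $a$ of $g$ in $A$ depends only on the point, and each $a\in A$ arises equally often. The suborbit containing $Hg$ has cardinality $|H:H\cap H^g|$, and $H^g\cap V=\langle e_{1,a_1},\ldots,e_{\ell,a_\ell}\rangle$.

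If $a_1=0$, then $e_{1,0}\in H\cap H^g$ and the suborbit has at most $k$ points. Thus $\I_k(G)\ge1/q$. Suppose instead that $a$ has no zero coordinate and is not constant. Then $H\cap H^g\cap V=1$. Also $\langle\sigma\rangle\cap\langle\sigma\rangle^a=1$, because $\ell$ is prime and $a$ does not centralize $\sigma$. So $H\cap H^g=1$, and the suborbit has $2k$ points.

Now let $M\ge H$ be the stabilizer of a block as in the statement, and let $P$ be the image of $M\cap VA$ in $A$. Then $P$ is a $\sigma$-invariant subspace, covered by the $\ell$ coordinate hyperplanes and the line of constant vectors. If $P$ is not contained in this line, then these $\ell+1$ subspaces meet $P$ in proper subspaces. This is impossible, because $\ell+1\le q$. Therefore $|G:M|\ge|A:P|\ge q^{\ell-1}$. Finally, $k/\eps\le q^2$ and $\log k\le2(\ell-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
(a) We have
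\begin{equation}\label{eq:rho}
\rho(G)=\frac1n\sum_{\beta\in\Omega}\frac1{d(\alpha,\beta)}.
\end{equation}
The points with $d(\alpha,\beta)>2K$ contribute at most $1/(2K)$. So Theorem~\ref{thm:main} applies with $k=\lfloor2K\rfloor$ and $\eps=1/(2K)$.

(b) Apply Theorem~\ref{thm:main} with $\eps=\I_k(G)$. By primitivity, $\Norm_G(N)$ is $G_\alpha$ or $G$. In the first case, $N$ has $n$ conjugates. In the second case, $N\ne1$ because $p(1)=|G_\alpha|>k$; so $N$ is transitive and $n\le p(N)\le k$. In both cases $n\le(k^{27}/\eps^4)^{\log k}$, and the claim follows.

(c) Apply Theorem~\ref{thm:main} to $G:=R\times R$ acting on $R$. The stabilizer of $1$ is the diagonal subgroup $D$. Put
$$A:=\{a\in R\mid(a,a)\in N\},\qquad T:=\{t\in R\mid(1,t)\in\Norm_G(N)\}.$$
Since $D$ normalizes $N$, both subgroups are normal in $R$, and $|R:T|=|G:\Norm_G(N)|$. For $a\in A$ and $t\in T$, the group $N$ contains $[(a,a),(1,t)]=(1,[a,t])$. So $|[A,T]|\le|N:N\cap D|$, while $|R:A|=|D:N\cap D|$.
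\end{proof}

\section{Proof of Theorems~\ref{thm:values} and~\ref{thm:rank}}\label{sec:values}

Both proofs rest on one observation. Suppose that $N$ has weight $p$, has $m$ conjugates and has defect $\eta>0$. Then $p\ge2$ and $\I_{p-1}(G)\ge\eta/m$. Therefore
\begin{equation}\label{eq:descent}
\begin{array}{c}
\text{$G_\alpha$ normalizes a subgroup of weight less than $p$, whose number of}\\
\text{conjugates is at most a power of $2m/\eta$ with exponent depending only on $p$.}
\end{array}
\end{equation}
For $p\ge3$ this is Theorem~\ref{thm:main}. For $p=2$ we take $G_\alpha$ itself, which has weight $1$ and has $1/\I_1(G)$ conjugates.

\begin{lemma}\label{lem:sequence}
Let $G_1,G_2,\ldots$ be transitive groups, and suppose that $\I_k(G_i)$ is bounded away from zero for some fixed $k\ge2$. After passing to a subsequence, there are subgroups $N_i\le G_i$, normalized by point stabilizers, such that
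\begin{enumerate}[(a)]
\item the weight $p$ and the number $m$ of conjugates of $N_i$ do not depend on $i$;
\item for a suitable numbering $N_{i,1},\ldots,N_{i,m}$ of the conjugates, and for each $j$, the index $|N_i:N_i\cap N_{i,j}|$ either has a constant value $c_j$ or tends to infinity;
\item the defect of $N_i$ tends to zero.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:main}, condition~(a) can be achieved on some subsequence. Among all such subsequences and subgroups, make a choice with $p$ as small as possible. A further subsequence satisfies~(b). If~(c) failed, then the defect would be bounded away from zero on a subsequence, and~\eqref{eq:descent} would contradict the minimality of $p$.
\end{proof}

In the situation of Lemma~\ref{lem:sequence}, let $S$ be the set of indices $j$ for which $c_j$ is defined. Lemmas~\ref{lem:bounds} and~\ref{lem:defect} describe the function $d(\alpha,\cdot)$ on the $j$-th $N_i$-block.
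\begin{itemize}
\item If $j\in S$, then it is at most $pc_j$ on the whole block, and it equals $pc_j$ outside a proportion tending to zero.
\item If $j\notin S$, then it tends to infinity uniformly on the block.
\end{itemize}
Together with~\eqref{eq:rho}, this gives
\begin{align}
\I_k(G_i)&\ge\lim_{i\to\infty}\I_k(G_i)=\frac{|\{j\in S\mid pc_j\le k\}|}{m},\label{eq:limI}\\
\rho(G_i)&\ge\lim_{i\to\infty}\rho(G_i)=\frac1{pm}\sum_{j\in S}\frac1{c_j}.\label{eq:limrho}
\end{align}

\begin{proof}[Proof of Theorem~$\ref{thm:values}$]
(a) By~\eqref{eq:limI}, the set $\mathcal{I}_k$ contains no infinite strictly increasing sequence. This is the first assertion.

Now let $x\le1$ be rational with denominator $q$, and suppose that $\I_k(G)<x$. We may assume that $\I_k(G)\ge1/(2q)$, since otherwise $x-\I_k(G)>1/(2q)$. Call a number \emph{moderate} if it is at most a power of $2q$ with exponent depending only on $k$. By Theorem~\ref{thm:main}, there is a subgroup $N$ of weight $p\le k$ with a moderate number $m$ of conjugates. Let $\eta$ be its defect.

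Let $y$ be the proportion of points $\beta$ with $p\,c(\alpha,\beta)\le k$. Then $my$ is an integer, and $y\le\I_k(G)<x$ by Lemma~\ref{lem:bounds}. So $y\le x-1/(mq)$. A point with $d(\alpha,\beta)\le k$ has $c(\alpha,\beta)\le k^2$, again by Lemma~\ref{lem:bounds}. Hence Lemma~\ref{lem:defect} gives
$$\I_k(G)\le y+4k^3\sqrt\eta\le x-\frac1{mq}+4k^3\sqrt\eta.$$
If $4k^3\sqrt\eta\le1/(2mq)$, then $x-\I_k(G)\ge1/(2mq)$ and we are done. Otherwise $1/\eta$ is moderate. Then~\eqref{eq:descent} replaces $N$ by a subgroup of smaller weight with a moderate number of conjugates, and we repeat the argument. This happens fewer than $k$ times.

(b) Let the values $\I_k(G_i)$ be distinct and tend to $x>0$, and apply Lemma~\ref{lem:sequence}. By~\eqref{eq:limI}, we have $p\le k$ and, for large $i$, the number $x$ is the value of $\I_{\lfloor k/p\rfloor}$ for the action of $G_i$ on the right cosets of $N_i$. If $p=1$, then $N_i$ is a point stabilizer, and so $\I_k(G_i)=x$ for all large $i$. This is a contradiction. Therefore $p\ge2$.

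(c) By~(a) and~(b), every positive accumulation point of $\mathcal{I}_2$ is $1/m$ for some $m\ge2$. The imprimitive action of $C_3\wr C_m$ shows that $1/m\in\mathcal{I}_2$. Conversely, take the direct product of the imprimitive group $C_2\wr C_m$ and the dihedral group of odd degree $\ell\ge3$, acting on the product of the two domains. It has
$$\I_2=\frac1m+\frac1\ell\left(1-\frac1m\right).$$
For $m\ge2$, these values decrease strictly to $1/m$ as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:rank}$]
Let the values $\rho(G_i)$ be distinct and tend to $x>0$. By~\eqref{eq:rho}, $\I_k(G_i)$ is bounded away from zero for a suitable fixed $k$, so Lemma~\ref{lem:sequence} applies. By~\eqref{eq:limrho}, the sequence is not increasing. Thus $\mathcal{R}$ is well ordered by $>$.

Let $c:=\max_{j\in S}c_j$, and let $i$ be so large that $|N_i:N_i\cap N_{i,j}|>c^2$ for all $j\notin S$. The set
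$$M_i:=\{g\in G_i\mid|N_i:N_i\cap N_i^g|\le c\}$$
is closed under products, because the index for a product of two of its elements is at most $c^2$. So $M_i$ is a subgroup containing $N_i$, and it has index $m/|S|$ in $G_i$. Let $x_0\in\mathcal{R}$ be the value of $\rho$ for the action of $M_i$ on the right cosets of $N_i$. By~\eqref{eq:rho} and~\eqref{eq:limrho},
$$x_0=\frac1{|S|}\sum_{j\in S}\frac1{c_j}\qquad\text{and}\qquad x=\frac{x_0}{q},\quad\text{where }q:=p\,|G_i:M_i|.$$
If $q=1$, then $N_i$ is a point stabilizer and $M_i=G_i$. This gives $\rho(G_i)=x$ for all large $i$, a contradiction. So $q\ge2$.

The set $\mathcal{R}$ is closed under multiplication, as one sees by taking direct products. It contains $1/q$, which is the value for $\mathrm{Sym}(2q)$. Hence $x\in\mathcal{R}$, and $\mathcal{R}\cup\{0\}$ is closed. Conversely, for $q\ge2$, the imprimitive group $C_\ell\wr C_q$ has $\rho=(\ell+q-1)/(\ell q)$. These values decrease strictly to $1/q$ as $\ell\to\infty$. So $x_0/q$ is an accumulation point for every $x_0\in\mathcal{R}$.

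Finally, let $\mathcal{R}^{(j)}$ be the $j$-th derived set of $\mathcal{R}$ in $(0,1]$. We have shown that $\mathcal{R}^{(1)}=\bigcup_{q\ge2}q^{-1}\mathcal{R}$. Only finitely many terms of this union come close to a given positive number. By induction, $\mathcal{R}^{(j+1)}=\bigcup_{q\ge2}q^{-1}\mathcal{R}^{(j)}$, and so the largest element of $\mathcal{R}^{(j)}$ is $2^{-j}$. Thus every $\mathcal{R}^{(j)}$ is non-empty, while their intersection is empty. As $\mathcal{R}$ is closed in $(0,1]$ and well ordered by $>$, its order type is $\omega^\omega$.
\end{proof}

\end{document}
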